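\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pup}{p_\uparrow}
\newcommand{\pdown}{p_\downarrow}
\newcommand{\pupup}{p_{\uparrow\uparrow}}
\newcommand{\pstay}{p_\circ}
\newcommand{\e}{\varepsilon}
\newcommand{\ta}{\tilde a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

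\begin{document}

\title[Limit theorems for the multilayer random walk]
{When the multilayer random walk \\ obeys a limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the multilayer random walk of Bianchi, Lenci and P\`ene, with arbitrary speeds and timescales on its levels. We give an explicit necessary and sufficient condition for the invariance principle, which allows for infinite variance. Suppose that the condition fails, the mean flight time is finite, and the steps are Gaussian or, more generally, of Lee--Yang type. We show that no centering and scaling of the position then has a non-degenerate limit. We prove the conjecture of Bianchi, Lenci and P\`ene for all values of the parameters, and determine the subsequences along which their examples converge. Some hypothesis on the steps is needed: for each of those examples we construct a step distribution, of finite variance, which restores convergence to a stable process.
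\end{abstract}

\maketitle

\section{Introduction}

A traveler in a transportation network alternates between modes that are slow and common and modes that are fast and rarely used. Bianchi, Lenci and P\`ene \cite{BLP} turned this picture into a random walk on $\R^d\times\N$, whose second coordinate, the \emph{level}, stands for the mode of transport. On level $\ell$ the walker performs a straight flight $U_\ell\sigma_\ell\xi$ at speed $U_\ell$, where $\xi$ is a centered random vector drawn afresh each time. Between two flights the level takes one step of a birth-and-death chain with downward drift and stationary law $\mu$. Fast levels are exponentially rare, and the question is how they affect the horizontal position in the long run.

Two regimes are treated in \cite{BLP}. When $\sum_\ell\mu_\ell U_\ell^2\sigma_\ell^2$ converges, the invariance principle holds. The second regime is a family of one-dimensional examples, with Gaussian $\xi$ and $U_\ell=\Lambda^\ell$, in which this series diverges geometrically. There the position after $n$ flights is of order $n^{1/\alpha}$, with $\alpha\in(0,2)$. It converges on that scale only if a certain multiplicatively periodic function $c_\theta$ is constant. Conjecture 5.1 of \cite{BLP} asserts that this never happens. It is verified there for seventeen pairs $(\Lambda,\alpha)$, by accurate but uncertified numerical computations.

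We prove the conjecture, as part of a study of the general model. Our results are the following.
\begin{enumerate}
\item The invariance principle holds, for some normalization, if and only if the terms of the above series are negligible compared to its partial sums. No other hypothesis is made.
\item When this condition fails and the mean flight time is finite, there is no limit theorem at all, whatever the sequences $U_\ell$ and $\sigma_\ell$ are. We prove this for a class of $\xi$ that contains the Gaussian vectors and the uniform distributions on spheres.
\item In the examples of \cite{BLP}, the limit points form a circle of semistable laws, no two of the same type. The multiplicative periods of $c_\theta$ are exactly the integer powers of $\Lambda^2$.
\item Statement (2) is false for general $\xi$. For every $\Lambda$ and $\alpha$ there is a $\xi$ of finite variance for which the walk converges to an $\alpha$-stable process.
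\end{enumerate}

Log-periodic oscillations are familiar from biased random walks with traps, where it is also delicate to exclude that the periodic factor is constant. Ben Arous, Fribergh, Gantert and Hammond \cite{BFGH} exclude it on Galton--Watson trees when the bias is large. Gantert and Klenke \cite{GK} do so for a single trap, by computing the Fourier coefficients. We compute no coefficients. Instead we regard the limiting exponent as the Weyl function of a three-term recurrence. If it were a pure power, we would obtain a nonzero bounded holomorphic function on a half-plane that decays exponentially along the boundary. Arguments of this kind come from inverse spectral theory, and the proof of Theorem \ref{th:exp}(2) is modeled on Bennewitz's proof of the local Borg--Marchenko theorem \cite{Ben}. The decomposition into excursions and the idea behind the functional equation \eqref{eq:riccati} are taken from \cite{BLP}.

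Section \ref{sec:setup} contains the definitions and the statements. Result (1) is proved in Section \ref{sec:clt}, results (2) and (3) in Section \ref{sec:nolimit}, and result (4) in Section \ref{sec:stable}.

\section{Setup and main results}\label{sec:setup}

We mostly keep the notation of \cite{BLP}. A random vector $\xi$ in $\R^d$ is \emph{admissible} if it is centered, has a finite positive-definite covariance matrix $\Sigma$, and is a.s.\ nonzero. Let $\xi_0,\xi_1,\ldots$ be independent copies of an admissible $\xi$, whose characteristic function we call $\phi$.

Independently, let $L=(L_k)_{k\in\N}$ be a Markov chain on $\N=\{0,1,\ldots\}$. From $\ell\ge1$ it moves up, moves down or stays put with probabilities $\pup$, $\pdown$ and $\pstay:=1-\pup-\pdown$, where $\pdown>\pup>0$. From $0$ it moves up with probability $\pupup>0$ and otherwise stays put. Its stationary law satisfies
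\[
\mu_\ell=\mu_0\,\frac{\pupup}{\pup}\,\rho^\ell\quad(\ell\ge1),\qquad\text{where }\rho:=\frac{\pup}{\pdown}.
\]
When $L_0$ has law $\nu$, we write $P_\nu$ for the law of the chain and $\PP_\nu$ for that of the whole system. The subscript $\ell$ means $\nu=\delta_\ell$. All the theorems below hold w.r.t.\ $\PP_\nu$, for every $\nu$.

Let $U_\ell,\sigma_\ell>0$, with $U_\ell$ nondecreasing, and put $a_\ell:=U_\ell\sigma_\ell$. The position after $n$ flights and the time they take are
\[
M_n:=\sum_{k<n}a_{L_k}\xi_k,\qquad \cT(n):=\sum_{k<n}\sigma_{L_k}|\xi_k|.
\]
Both are extended to real arguments by linear interpolation. The horizontal position at time $t$ is $W^{(1)}_t:=M_{\cT^{-1}(t)}$. The mean flight time is $m:=\E|\xi|\sum_\ell\mu_\ell\sigma_\ell\in(0,\infty]$. Finally, set
\[
v_\ell:=\sum_{k\le\ell}\mu_ka_k^2,\qquad \ell_n:=\Big\lfloor\frac{\log n}{\log(1/\rho)}\Big\rfloor .
\]
The condition that governs the model is
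\begin{equation}\label{eq:C}
\lim_{\ell\to\infty}\frac{\mu_\ell a_\ell^2}{v_\ell}=0,\qquad\text{equivalently}\qquad\lim_{\ell\to\infty}\frac{v_{\ell+1}}{v_\ell}=1 .
\end{equation}

\begin{theorem}[Invariance principle]\label{th:clt}
Let $B^\Sigma$ be Brownian motion with covariance $\Sigma$. Condition \eqref{eq:C} is necessary and sufficient for the existence of $b_n>0$ such that, for all $T>0$,
\begin{equation}\label{eq:fclt}
\big(W^{(1)}_{nt}/b_n\big)_{t\in[0,T]}\overset{d}{\longrightarrow}\big(B^\Sigma_t\big)_{t\in[0,T]}\quad\text{in }C([0,T]).
\end{equation}
Under \eqref{eq:C} we have $m<\infty$, and one can take $b_n=\sqrt{nv_{\ell_n}/m}$. Moreover $\big(M_{nt}/\sqrt{nv_{\ell_n}}\big)_t$ has the same limit.
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{BLP} is the case of bounded $v_\ell$. The critical example $U_\ell=\Lambda^\ell$, $\sigma_\ell\equiv1$, $\pdown/\pup=\Lambda^2$ falls in neither regime of \cite{BLP}. It satisfies \eqref{eq:C}, with $b_n$ of order $\sqrt{n\log n}$.
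\end{remark}

We say that a family $(Y_t)$ of random vectors \emph{obeys a limit theorem} if, for some $b_t>0$ and $c_t\in\R^d$, the vectors $(Y_t-c_t)/b_t$ converge in distribution, as $t\to\infty$, to a law that is not a point mass.

\begin{definition}
The vector $\xi$ is of \emph{Lee--Yang type} if, for every unit vector $e$,
\begin{equation}\label{eq:LY}
\phi(\theta e)=e^{-\gamma\theta^2}\prod_k\Big(1-\frac{\theta^2}{\theta_k^2}\Big)\qquad(\theta\in\R).
\end{equation}
Here $\gamma\ge0$ and $\theta_k>0$ may depend on $e$, the product may be empty, and $\sum_k\theta_k^{-2}<\infty$.
\end{definition}

This class comes from statistical mechanics \cite{New}. It contains the centered Gaussian vectors and the fair coin $\pm1$. It also contains the uniform distributions on centered spheres and balls, because the relevant Bessel functions have only real zeros.

\begin{theorem}[No other limit]\label{th:nolimit}
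Suppose that \eqref{eq:C} fails.
\begin{enumerate}
\item For every admissible $\xi$, $(M_n)$ obeys no limit theorem with a Gaussian limit.
\item If $\xi$ is of Lee--Yang type, $(M_n)$ obeys no limit theorem.
\end{enumerate}
If $m<\infty$, both statements hold for $(W^{(1)}_t)$ as well.
\end{theorem}

So, for steps of Lee--Yang type and $m<\infty$, the walk obeys a limit theorem if and only if \eqref{eq:C} holds. When $m=\infty$, Theorem \ref{th:clt} excludes the invariance principle and Theorem \ref{th:nolimit} still applies to $M$. We do not decide whether the one-time marginals of $W^{(1)}$ can converge in that case.

The remaining results concern exponential speeds:
\begin{equation}\label{eq:exp}
U_\ell=\Lambda^\ell,\qquad\sigma_\ell\equiv1,\qquad\alpha:=\frac{\log(\pdown/\pup)}{\log\Lambda}\in(0,2).
\end{equation}
Here $m<\infty$ and \eqref{eq:C} fails.

\begin{theorem}[Subsequences]\label{th:exp}
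Assume \eqref{eq:exp}, and let $n_k\to\infty$.
\begin{enumerate}
\item There is a non-deterministic L\'evy process $\cY$, with $\E[e^{i\theta\cdot\cY_t}]=e^{-t\psi(\theta)}$ and $\psi(\Lambda\theta)=\Lambda^\alpha\psi(\theta)$, which has the following property. If $n_k\Lambda^{-\alpha N_k}\to\lambda\in(0,\infty)$ for some integers $N_k$, then $\big(n_k^{-1/\alpha}M_{n_kt}\big)_t$ and $\big(n_k^{-1/\alpha}W^{(1)}_{mn_kt}\big)_t$ converge to $\big(\lambda^{-1/\alpha}\cY_{\lambda t}\big)_t$ in finite-dimensional distributions.
\item Let $\xi$ be Gaussian and $\kappa>0$. Then $\psi(\kappa\,\cdot)$ is a multiple of $\psi$ only if $\kappa\in\Lambda^\Z$. Consequently $(M_{n_k})$, or $(W^{(1)}_{n_k})$, obeys a limit theorem if and only if $\log n_k/(\alpha\log\Lambda)$ converges in $\R/\Z$.
\end{enumerate}
\end{theorem}

The examples of \cite{BLP} are given by \eqref{eq:exp} with $d=1$, $\xi$ standard Gaussian and $\pup+\pdown=\pupup=1$. Start the chain at $0$, let $\tau$ be its first return time to $0$, and let $\varphi_Z$ be the characteristic function of $Z:=\sum_{k<\tau}\Lambda^{2L_k}$. By \cite[Prop.~4.3]{BLP}, the limit
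\begin{equation}\label{eq:ctheta}
c_\theta:=\lim_{N\to\infty}\frac{1-\varphi_Z(\theta/\Lambda^{2N})}{|\theta/\Lambda^{2N}|^{\alpha/2}}
\end{equation}
exists for all $\theta\ne0$.

\begin{corollary}\label{cor:conj}
For all $\Lambda>1$, $\alpha\in(0,2)$ and $\lambda>0$, we have $c_{\lambda\theta}=c_\theta$ for all $\theta>0$ if and only if $\lambda\in\Lambda^{2\Z}$. In particular, Conjecture 5.1 of \cite{BLP} is true.
\end{corollary}

Our last result shows that Theorem \ref{th:nolimit}(2) cannot be extended to all admissible $\xi$.

\begin{theorem}[Stable limits]\label{th:stable}
For every $d$ and all parameters satisfying \eqref{eq:exp}, there is an admissible $\xi$ such that $\big(n^{-1/\alpha}M_{nt}\big)_t$ and $\big(n^{-1/\alpha}W^{(1)}_{mnt}\big)_t$ converge, in finite-dimensional distributions, to a non-degenerate isotropic $\alpha$-stable L\'evy process. For $\alpha=1$ one can take
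\begin{equation}\label{eq:example}
\phi(\theta)=\Big(1+(\pdown-\pup)\,\frac{(\Lambda-1)|\theta|^2}{1+(\Lambda-1)|\theta|}\Big)^{-1}.
\end{equation}
\end{theorem}

Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{Proof of Theorem \ref{th:clt}}\label{sec:clt}

Let $\tau^{(0)}<\tau^{(1)}<\cdots$ be the times at which $L$ is at $0$. The excursions between these times are i.i.d., and $\tau^{(k)}/k\to1/\mu_0$ a.s. Under $P_0$, write $\tau:=\tau^{(1)}$ and
\[
\cN_\ell:=\#\{0\le k<\tau:L_k=\ell\},\qquad H:=\max_{k<\tau}L_k .
\]
We also set $V_n:=\sum_{k<n}a_{L_k}^2$, so that $V_n\Sigma$ is the covariance matrix of $M_n$ given $L$.

\begin{lemma}\label{lem:exc}
We have $E_0[\cN_\ell]=\mu_\ell/\mu_0$ and $E_0[\cN_\ell^2]\le C\mu_\ell$. For $\ell\ge1$,
\[
c\mu_\ell\le P_0(H=\ell)\le P_0(H\ge\ell)\le C\mu_\ell .
\]
\end{lemma}

\begin{proof}
The first identity is the cycle formula for $\mu$, and it implies the last inequality. The function $\ell\mapsto\rho^{-\ell}$ is harmonic away from $0$. Hence the chain started at $1$ reaches $\ell$ before $0$ with probability at least $c\rho^\ell$. Likewise, the chain started at $\ell$ reaches $0$ before $\ell+1$ with probability at least $1-\rho$. This gives the lower bound. It also shows that each visit to $\ell\ge1$ is the last one of its excursion with probability at least $\pdown(1-\rho)$. So $\cN_\ell$, when positive, is geometric with parameter bounded below, and $E_0[\cN_\ell^2]\le CE_0[\cN_\ell]$.
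\end{proof}

\begin{proof}[Proof of sufficiency]
Assume that $\e_\ell:=\mu_\ell a_\ell^2/v_\ell\to0$. Then $v_\ell=e^{o(\ell)}$. Since $\mu_\ell\sigma_\ell\le\sqrt{\mu_\ell v_\ell}/U_0$, we get $m<\infty$.

Write $N:=\ell_n$ and $D_n:=nv_N$. Fix $K\in\N$ and let $Z':=\sum_{\ell\le N+K}a_\ell^2\cN_\ell$. By Lemma \ref{lem:exc} and Minkowski's inequality, $E_0[Z']\sim v_N/\mu_0$ and
\[
\|Z'\|_2\le Cv_{N+K}\sum_{\ell\le N+K}\e_\ell\,\rho^{-\ell/2}=o(v_N\sqrt n).
\]
By Chebyshev's inequality, the sum of $\lfloor nt\rfloor$ independent copies of $Z'/D_n$ tends to $t/\mu_0$ in probability. The probability that one of the first $\lfloor nt\rfloor$ excursions rises above $N+K$ is at most $Ct\rho^K$. As $K$ is arbitrary, $V_{\tau^{(\lfloor nt\rfloor)}}/D_n\to t/\mu_0$ in probability.

Since $V$ is increasing and $\tau^{(k)}/k\to1/\mu_0$, it follows that $V_{\lfloor nt\rfloor}/D_n\to t$ in probability, uniformly on compact sets. In particular $\delta_n:=\max_{k\le nT}a_{L_k}^2/D_n\to0$ in probability.

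Every subsequence has a further subsequence along which these convergences are almost sure. Along it, condition on $L$. The vectors $a_{L_k}\xi_k/\sqrt{D_n}$ are then independent and centered, and their cumulative covariances tend to $t\Sigma$. For $\e>0$, their Lindeberg sum is at most
\[
\frac{V_{\lfloor nT\rfloor+1}}{D_n}\,\E\big[|\xi|^2\,\mathbf 1_{\{\delta_n|\xi|^2>\e^2\}}\big]\longrightarrow0 .
\]
The invariance principle for triangular arrays under Lindeberg's condition \cite[Thm.~VIII.3.33]{JS} gives $(M_{nt}/\sqrt{D_n})_t\to B^\Sigma$ conditionally on $L$, hence also unconditionally.

Finally, by the ergodic theorem, $\cT^{-1}(nt)/n\to t/m$ a.s., uniformly on compact sets. Composing the two limits gives \eqref{eq:fclt} with $b_n=\sqrt{D_n/m}$.
\end{proof}

\begin{proof}[Proof of necessity]
Assume \eqref{eq:fclt}. Let $\zeta_\ell:=\min\{k:L_k\ge\ell\}$, and let $n_\ell$ be the integer part of a median of $\cT(\zeta_\ell)$. Then $n_\ell\to\infty$. We show that
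\begin{equation}\label{eq:nec}
b_{n_\ell}^2=O(v_\ell/\mu_\ell)\qquad\text{and}\qquad a_\ell=o(b_{n_\ell}),
\end{equation}
which together give \eqref{eq:C}.

By Lemma \ref{lem:exc}, one of the first $\lceil K/\mu_\ell\rceil$ excursions reaches $\ell$, except with probability $e^{-cK}$. The levels below $\ell$ contribute at most $v_\ell/\mu_0$ to the mean increment of $V$ over one excursion. Hence the variables $V_{\zeta_\ell}\,\mu_\ell/v_\ell$ are tight. By Kolmogorov's inequality given $L$, so are the variables $\sqrt{\mu_\ell/v_\ell}\,\max_{k\le\zeta_\ell}|M_k|$.

With probability at least $1/2$ we have $\cT(\zeta_\ell)\ge n_\ell$, and then $|W^{(1)}_{n_\ell}|\le\max_{k\le\zeta_\ell}|M_k|$. Since $W^{(1)}_{n_\ell}/b_{n_\ell}$ converges to a law with no atom at $0$, the first part of \eqref{eq:nec} follows.

Suppose that $a_\ell\ge\delta b_{n_\ell}$ for some $\delta>0$ and infinitely many $\ell$. Choose $\e>0$ with $\PP(|\xi|\ge\e)\ge1/2$. The vector $\xi_{\zeta_\ell}$ is independent of $\cT(\zeta_\ell)$. So, for large such $\ell$, with probability at least $1/5$ a flight of length at least $\delta\e b_{n_\ell}$ starts by time $2n_\ell$. The rescaled path then belongs to the set of $f\in C([0,3])$ that are affine on some interval $[s,t]$ with $t-s\ge1$ or $|f(t)-f(s)|\ge\delta\e$. This set is closed and has Wiener measure zero, which contradicts the portmanteau theorem.
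\end{proof}

\section{Proofs of Theorems \ref{th:nolimit} and \ref{th:exp}}\label{sec:nolimit}

\subsection{Strategy of the proofs}
Let $S_i:=M_{\tau^{(i)}}-M_{\tau^{(i-1)}}$ be the displacement over the $i$-th excursion. The $S_i$ are i.i.d.\ copies of a vector $S$, with characteristic function $\varphi_S$. Set $G_k:=S_1+\dots+S_k$.

In Section \ref{ss:S} we show that a limit theorem for the walk puts $S$ in the domain of attraction of a stable law. If that law is not Gaussian, we can rescale the model around a high level and pass to a limit in which the levels are indexed by $\Z$. This is done in Section \ref{ss:rec}. The limiting model has a characteristic exponent $g$, which must be a pure power. Section \ref{ss:key} shows that this is impossible, and Section \ref{ss:final} collects the conclusions.

\subsection{The displacement over one excursion}\label{ss:S}
For $x\ge0$ let
\[
\Phi(x):=\sum_\ell\mu_\ell\min(1,a_\ell^2x^2).
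\]
This function is continuous and nondecreasing, with values from $0$ to $1$, and $\Phi(\lambda x)\le\lambda^2\Phi(x)$ for $\lambda\ge1$. For $t\ge2$ choose $\beta_t$ with $t\,\Phi(1/\beta_t)=1$. Then $\beta_t\to\infty$.

\begin{lemma}\label{lem:ansc}
As $t\to\infty$, $(M_t-G_{\lfloor\mu_0t\rfloor})/\beta_t\to0$ in $\PP_\nu$-probability. If $m<\infty$, the same holds for $(W^{(1)}_{mt}-M_t)/\beta_t$.
\end{lemma}

\begin{proof}
Kolmogorov's inequality given $L$, followed by the subadditivity of $\min(1,\cdot)$, gives for $j,k\in\N$
\[
\PP_\mu\Big(\sup_{j\le s\le j+k}|M_s-M_j|>x\Big)\le E_\mu\Big[\min\Big(1,C\,\frac{V_{j+k}-V_j}{x^2}\Big)\Big]\le Ck\,\Phi(1/x).
\]
Therefore, for $\e,\delta\in(0,1)$,
\[
\limsup_{t\to\infty}\PP_\mu\Big(\sup_{|s-t|\le\e t}|M_s-M_t|>\delta\beta_t\Big)\le C\e\delta^{-2}.
\]
So $(M_{s_t}-M_t)/\beta_t\to0$ in $\PP_\mu$-probability for any random times with $s_t/t\to1$ a.s. The same holds w.r.t.\ $\PP_\nu$, which is absolutely continuous w.r.t.\ $\PP_\mu$. Take $s_t=\tau^{(\lfloor\mu_0t\rfloor)}$, noting that $M_{\tau^{(0)}}/\beta_t\to0$, and then $s_t=\cT^{-1}(mt)$.
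\end{proof}

\begin{lemma}\label{lem:phi}
For every unit vector $e$ and all $x\ge0$,
\[
|1-\varphi_S(xe)|\le C\,\Phi(x),\qquad\int_0^1\big(1-|\varphi_S(txe)|\big)\,dt\ge c\,\Phi(x).
\]
\end{lemma}

\begin{proof}
We have $\varphi_S(\theta)=E_0\big[\prod_{k<\tau}\phi(a_{L_k}\theta)\big]$ and $|1-\phi(\theta)|\le C\min(1,|\theta|^2)$. With the formula for $E_0[\cN_\ell]$, this gives the upper bound.

The product contains the factors $\phi(a_0\theta)$ and $\phi(a_H\theta)$. So, by Lemma \ref{lem:exc},
\[
1-|\varphi_S(\theta)|\ge c\sum_\ell\mu_\ell\big(1-|\phi(a_\ell\theta)|\big).
\]
To conclude, put $X:=e\cdot(\xi_0-\xi_1)$ and note that
\[
2\int_0^1\big(1-|\phi(txe)|\big)\,dt\ge\int_0^1\big(1-|\phi(txe)|^2\big)\,dt=\E\Big[1-\frac{\sin xX}{xX}\Big]\ge c\min(1,x^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:red}
Suppose that $(M_n)$ obeys a limit theorem, or that $m<\infty$ and $(W^{(1)}_t)$ obeys one. Then $(G_k)$ obeys a limit theorem with the same limit.
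\end{lemma}

\begin{proof}
Let $Y_n$ be $M_n$ or $W^{(1)}_{mn}$, and let $(Y_n-c_n)/b_n$ converge. The sequence $\lfloor\mu_0n\rfloor$ takes every value in $\N$. So, by Lemma \ref{lem:ansc}, it suffices to show that $\beta_n=O(b_n)$.

If not, then $(G_{\lfloor\mu_0n\rfloor}-c_n)/\beta_n\to0$ in probability along a subsequence. Along it, $|\varphi_S(te/\beta_n)|^{\lfloor\mu_0n\rfloor}\to1$ uniformly in $t\in[0,1]$, and hence $n(1-|\varphi_S(te/\beta_n)|)\to0$ uniformly. By Lemma \ref{lem:phi}, this contradicts $n\Phi(1/\beta_n)=1$.
\end{proof}

We shall analyze $\varphi_S$ through the functions
\[
u_\ell(\theta):=E_\ell\Big[\prod_{k<\tau^{(0)}}\phi(a_{L_k}\theta)\Big]\qquad(\ell\in\N).
\]
Clearly $u_0=1$. By the Markov property,
\begin{align}
\varphi_S(\theta)&=\phi(a_0\theta)\big(1-\pupup+\pupup u_1(\theta)\big),\label{eq:phiS}\\
u_\ell(\theta)&=\phi(a_\ell\theta)\big(\pup u_{\ell+1}(\theta)+\pstay u_\ell(\theta)+\pdown u_{\ell-1}(\theta)\big)\qquad(\ell\ge1).\label{eq:u}
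\end{align}
The chain cannot skip a level on its way down to $0$, so
\begin{equation}\label{eq:noskip}
|u_\ell(\theta)|\le\prod_{i=1}^\ell|\phi(a_i\theta)| .
\end{equation}

\subsection{The limiting recurrence}\label{ss:rec}
In this subsection and the next, $d=1$ and $\phi$ has the form \eqref{eq:LY}. Thus $\phi$ is entire and has only real zeros. Inspecting each factor, we see that
\begin{equation}\label{eq:phibounds}
|\phi(\theta)|\le e^{C|\theta|^2}\ \text{ on }\C,\qquad|\phi(\theta)|\ge1\ \text{ if }\Re(\theta^2)\le0 .
\end{equation}
Also, $\phi(it)=\E[\cosh t\xi]\ge ce^{c|t|}$ for $t\in\R$.

A \emph{profile} is a sequence $(\ta_j)_{j\in\Z}$ of nonnegative numbers such that $\ta_j\le C\Gamma^j$ for $j\le0$, for some $\Gamma>\rho^{-1/2}$. Given a profile, set
\[
\phi_j(\theta):=\phi(\ta_j\theta),\qquad\Pi_j:=\prod_{i\le j}\phi_i .
\]
Each $\Pi_j$ is again of the form \eqref{eq:LY}. The two-sided version of \eqref{eq:u} is
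\begin{equation}\label{eq:rec}
\pup y_{j+1}+\pstay y_j+\pdown y_{j-1}=y_j/\phi_j\qquad(j\in\Z).
\end{equation}
With $z_j:=\rho^j(y_j-y_{j-1})$ and $\chi_j:=(1/\phi_j-1)/\pdown$, it reads
\[
\begin{pmatrix}y_j\\z_{j+1}\end{pmatrix}=Q_j\begin{pmatrix}y_{j-1}\\z_j\end{pmatrix},\qquad Q_j:=\begin{pmatrix}1&\rho^{-j}\\\rho^j\chi_j&1+\chi_j\end{pmatrix},\qquad\det Q_j=1 .
\]
If $j\le0$ and $\Gamma^j|\theta|$ is smaller than a suitable constant, then
\begin{equation}\label{eq:sum}
\|Q_j-I\|\le C\big(\rho^{-j}+(\rho\Gamma^2)^j|\theta|^2\big).
\end{equation}
The right-hand side is summable over $j\le0$, so the infinite product $Q_jQ_{j-1}Q_{j-2}\cdots$ converges. Denote its first row by $(A_j,B_j)$. The sequences $A$ and $B$ solve \eqref{eq:rec}. Each $A_j$ and $B_j$ is an even meromorphic function of $\theta$, whose poles are among the zeros of $\Pi_{j-1}$. Also $A_j(0)=1$.

\begin{lemma}\label{lem:growth}
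For each $j$ there is $C$ such that, for $\theta\in\C$,
\[
|A_j(\theta)|+|B_j(\theta)|\le e^{C\log^2(2+|\theta|)}\prod_{i<j}\max\big(1,|\phi_i(\theta)|^{-1}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, there is an integer $J$, with $|j|<J\le C\log(2+|\theta|)$, such that $\|Q_{-J}Q_{-J-1}\cdots\|$ is bounded independently of $\theta$. For $-J<i<j$ we use $\|Q_i\|\le C\rho^{-J}\max(1,|\phi_i|^{-1})$. The first row of $Q_j$ does not depend on $\theta$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $h_N>0$ and $\Gamma>\rho^{-1/2}$. Assume that $a_{N+j}/h_N\le C\Gamma^j$ for $-N\le j\le0$. Assume also that, as $N\to\infty$ along some subsequence,
\[
\frac{a_{N+j}}{h_N}\to\ta_j\quad(j\in\Z),\qquad\frac{\rho^{1-N}}{\pupup}\big(1-\varphi_S(\theta/h_N)\big)\to g(\theta)\quad(\theta>0).
\]
Then, for all $j\in\Z$ and all $\theta>0$ with $\Pi_j(\theta)\ne0$, we have $u_{N+j}(\theta/h_N)\to A_j(\theta)-g(\theta)B_j(\theta)$, and
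\begin{equation}\label{eq:weyl}
|A_j(\theta)-g(\theta)B_j(\theta)|\le|\Pi_j(\theta)| .
\end{equation}
\end{lemma}

\begin{proof}
Put $y_i:=u_{N+i}(\theta/h_N)$ for $i\ge-N$. Let $Q_i^{(N)}$ be the matrix $Q_i$ with $a_{N+i}/h_N$ in place of $\ta_i$. For large $N$ it is well defined for all $-N<i\le j$, and \eqref{eq:u} gives
\[
\begin{pmatrix}y_j\\z_{j+1}\end{pmatrix}=Q_j^{(N)}\cdots Q_{1-N}^{(N)}\begin{pmatrix}1\\-\rho^{1-N}\big(1-u_1(\theta/h_N)\big)\end{pmatrix}.
\]
The hypothesis for $j=-N$ says that $h_N\ge c\Gamma^N$, whence $\rho^{-N}h_N^{-2}\to0$. By \eqref{eq:phiS}, the vector on the right therefore tends to $(1,-g(\theta))$. The matrices $Q_i^{(N)}$ converge to $Q_i$ and satisfy \eqref{eq:sum} uniformly in $N$, so their product converges to $Q_jQ_{j-1}\cdots$. This proves the first claim.

For the second, keep in \eqref{eq:noskip} only the factors with indices between $N-J$ and $N+j$. Let $N\to\infty$, and then $J\to\infty$.
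\end{proof}

\subsection{The exponent \texorpdfstring{$g$}{g} is not a power}\label{ss:key}
We use three classical facts about holomorphic functions; see \cite[\S\S5.61, 8.711, 5.8]{Tit}.
\begin{itemize}
\item[(F1)] Let $F$ be holomorphic in a sector of opening $\pi/4$, continuous on its closure and bounded on its sides. If $|F(\theta)|\le e^{|\theta|^3}$ on arcs of arbitrarily large radius, then $F$ is bounded (Phragm\'en--Lindel\"of).
\item[(F2)] A nonzero entire function of order at most $2$ has modulus at least $e^{-|\theta|^{5/2}}$ on circles of arbitrarily large radius (Hadamard).
\item[(F3)] A bounded continuous function on $\{\Re\theta\ge0\}$, holomorphic in the interior and decaying exponentially along the imaginary axis, is identically zero (Carlson).
\end{itemize}

\begin{proposition}\label{prop:key}
Let $g(\theta)=c\,\theta^\alpha$, with $c,\alpha>0$. There is no profile for which \eqref{eq:weyl} holds for all $j\in\Z$ and all $\theta>0$ with $\Pi_j(\theta)\ne0$.
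\end{proposition}

\begin{proof}
Suppose there is one. If it were identically zero, we would have $A_j=\Pi_j=1$ and $B_j=\rho^{-j}/(1-\rho)$, and \eqref{eq:weyl} would fail for large $j$. So we can fix $j$ with $\ta_j>0$. Using principal branches, define
\[
F(\theta):=e^{-\sqrt\theta}\;\frac{A_j(\theta)-c\,\theta^\alpha B_j(\theta)}{\Pi_j(\theta)}\qquad(\Re\theta\ge0).
\]
The only possible poles of $F$ lie on the positive real axis. There $|F|\le1$ by \eqref{eq:weyl}, so these singularities are removable. Thus $F$ is holomorphic in the open half-plane and continuous on its closure, with $F(0)=1$.

In the two sectors $\pi/4\le|\arg\theta|\le\pi/2$, all the $|\phi_i|$ are at least $1$, by \eqref{eq:phibounds}. Since $|e^{-\sqrt\theta}|\le e^{-\sqrt{|\theta|/2}}$, Lemma \ref{lem:growth} gives
\begin{equation}\label{eq:outer}
|F(\theta)|\le\frac{C}{|\phi(\ta_j\theta)|}\le C\qquad(\pi/4\le|\arg\theta|\le\pi/2).
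\end{equation}

In the whole half-plane, Lemma \ref{lem:growth} and \eqref{eq:phibounds} give
\[
|F\,\Pi_{j-1}\Pi_j|\le C\prod_{i<j}\max(1,|\phi_i|)\le Ce^{C|\theta|^2}.
\]
By (F2), applied to $\Pi_{j-1}\Pi_j$, we have $|F(\theta)|\le e^{|\theta|^3}$ on half-circles of arbitrarily large radius. Moreover $F$ is bounded on the three rays $\arg\theta=0,\pm\pi/4$. By (F1) it is bounded between them, and hence in the whole half-plane.

On the imaginary axis, \eqref{eq:outer} gives $|F(it)|\le Ce^{-c\ta_j|t|}$. So $F\equiv0$ by (F3), which contradicts $F(0)=1$.
\end{proof}

\subsection{Final arguments}\label{ss:final}

\begin{proof}[Proof of Theorem \ref{th:nolimit}]
Suppose that a limit theorem holds. By Lemma \ref{lem:red}, $(G_k-c_k)/b_k$ converges to the same limit, for some $b_k$ and $c_k$. We project on a direction in which the limit is not a point mass, and so assume that $d=1$.

We recall the classical theory of domains of attraction \cite[Chap.~2]{IL}. The limit is stable, and the modulus of its characteristic function is $e^{-c_0|\theta|^\alpha}$, with $c_0>0$ and $\alpha\in(0,2]$. The sequence $(b_k)$ is regularly varying with index $1/\alpha$. The limit is Gaussian if and only if $\alpha=2$, and in that case $k\,\PP(|S|>\e b_k)\to0$ for all $\e>0$.

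Put $h_N:=b_{\lfloor\rho^{-N}\rfloor}$. Then
\begin{equation}\label{eq:doa}
\frac{h_{N+1}}{h_N}\to\rho^{-1/\alpha},\qquad\rho^{-N}\big(1-|\varphi_S(\theta/h_N)|\big)\to c_0|\theta|^\alpha ,
\end{equation}
the latter uniformly on compact sets.

\smallskip
\emph{Case $\alpha=2$.} We show that \eqref{eq:C} holds, which proves item (1). On $\{H=N\}$, condition on $L$ and on all the $\xi_k$ except one that is used at level $N$. By Lemma \ref{lem:exc},
\[
\PP(|S|>\e h_N)\ge c\rho^N\Big(1-\sup_x\PP\big(|\xi-x|\le\e h_N/a_N\big)\Big).
\]
The left-hand side is $o(\rho^N)$ for every $\e>0$, and $\xi$ is not constant. Hence $a_N=o(h_N)$.

Next, by \eqref{eq:doa} and Lemma \ref{lem:phi}, for all large $N$ and all $K\in\N$,
\[
\rho^N\le C\,\Phi(1/h_N)\le C\big(v_{N+K}\,h_N^{-2}+\rho^{N+K}\big).
\]
Fixing $K$ large, we get $\rho^Nh_N^2=O(v_{N+K})$. Since $h_{N+K}=O(h_N)$, it follows that $\mu_{N+K}\,a_{N+K}^2=o(\rho^Nh_N^2)=o(v_{N+K})$. This is \eqref{eq:C}.

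\smallskip
\emph{Case $\alpha<2$.} We show that $\xi$ is not of Lee--Yang type, which completes the proof of item (2). By Lemma \ref{lem:phi} and \eqref{eq:doa},
\[
\limsup_{N\to\infty}\,\min\big(1,\e^2a_N^2/h_N^2\big)\le C\limsup_{N\to\infty}\rho^{-N}\Phi(\e/h_N)\le C\e^\alpha ,
\]
with $C$ independent of $\e$. Choosing $\e$ small, we get $a_N=O(h_N)$.

Fix $\Gamma\in(\rho^{-1/2},\rho^{-1/\alpha})$. By \eqref{eq:doa}, $a_{N+j}/h_N\le C\Gamma^j$ for $-N\le j\le0$. For each $j>0$, the ratio $a_{N+j}/h_N$ is bounded in $N$. So, along a subsequence, these ratios converge to a profile.

If $\xi$ is of Lee--Yang type, then $\varphi_S$ is real, and the absolute value in \eqref{eq:doa} can be dropped. Lemma \ref{lem:limit} then applies with $g(\theta)=(\rho c_0/\pupup)\,\theta^\alpha$. This contradicts Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}(1)]
Under \eqref{eq:exp} we have $\rho=\Lambda^{-\alpha}$, and $cx^\alpha\le\Phi(x)\le Cx^\alpha$ for $x\le1$. So $\beta_t$ is of order $t^{1/\alpha}$.

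Write $u:=u_1$. A descent from level $2$ to level $1$ is a descent from $1$ to $0$ with all flights dilated by $\Lambda$. Hence $u_2(\theta)=u(\Lambda\theta)u(\theta)$, and \eqref{eq:u} becomes
\begin{equation}\label{eq:riccati}
u(\theta)=\phi(\Lambda\theta)\big(\pdown+\pstay u(\theta)+\pup u(\theta)u(\Lambda\theta)\big).
\end{equation}
By Lemma \ref{lem:phi} and \eqref{eq:phiS}, $1-u(\theta)=O(|\theta|^\alpha)$ as $\theta\to0$. Expanding \eqref{eq:riccati}, we find
\[
1-u(\theta)=\rho\,\big(1-u(\Lambda\theta)\big)+O\big(|\theta|^{\min(2,2\alpha)}\big).
\]
So the increments of $N\mapsto\Lambda^{\alpha N}(1-u(\Lambda^{-N}\theta))$ are exponentially small, locally uniformly in $\theta$. By \eqref{eq:phiS}, the limit
\begin{equation}\label{eq:psi}
\psi(\theta):=\lim_{N\to\infty}\mu_0\,\Lambda^{\alpha N}\big(1-\varphi_S(\Lambda^{-N}\theta)\big)
\end{equation}
exists locally uniformly. It satisfies $\psi(\Lambda\theta)=\Lambda^\alpha\psi(\theta)$, and $\Re\psi\not\equiv0$ by Lemma \ref{lem:phi}.

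By L\'evy's continuity theorem and the independence of increments, $\big(\Lambda^{-N_k}G_{\lfloor\mu_0n_kt\rfloor}\big)_t$ converges to $(\cY_{\lambda t})_t$ in finite-dimensional distributions. Lemma \ref{lem:ansc} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}(2)]
After projecting and rescaling, we may assume that $d=1$ and $\phi(\theta)=e^{-\theta^2}$. Lemma \ref{lem:limit} applies with $h_N=\Lambda^N$, $\ta_j=\Lambda^j$ and $g$ a positive multiple of $\psi$. We use the variable $s=\theta^2$, in which $A_j$ and $B_j$ are entire. Set $q:=\Lambda^2$, $\varsigma:=\sum_{i<0}q^i=1/(q-1)$ and $y_j:=A_j-gB_j$. Lemmas \ref{lem:growth} and \ref{lem:limit} give
\begin{equation}\label{eq:rates}
\begin{aligned}
&|A_0(s)|+|B_0(s)|\le e^{\varsigma\max(\Re s,0)+o(|s|)}&&(s\in\C,\ |s|\to\infty),\\
&0\le y_0(s)\le e^{-q\varsigma s}&&(s>0).
\end{aligned}
\end{equation}

For $s>0$, all the $y_j$ are nonnegative, being limits of nonnegative numbers. The entries of the $Q_i$ are nonnegative and nondecreasing in $s>0$, so the same holds for the $B_j$. Since $\det Q_i=1$, we have $y_{-1}B_0-y_0B_{-1}=1$, and thus $y_{-1}B_0\ge1$. By \eqref{eq:rec}, $e^sy_0\ge\pdown y_{-1}$. Therefore
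\begin{equation}\label{eq:lower}
y_0(s)B_0(s)\ge\pdown e^{-s}\qquad(s>0).
\end{equation}

Suppose that $g(\lambda s)=c\,g(s)$ for all $s>0$, where $c>0$ and $\lambda\notin q^\Z$. Because $g(qs)=g(s)/\rho$, we may assume that $1<\lambda<q$. Consider the entire function
\[
\Delta(s):=c\,A_0(s)B_0(\lambda s)-A_0(\lambda s)B_0(s).
\]
For $s>0$, substitute $A_0=y_0+gB_0$. The terms containing $g$ cancel, leaving
\[
\Delta(s)=c\,y_0(s)B_0(\lambda s)-y_0(\lambda s)B_0(s).
\]
By \eqref{eq:rates} and \eqref{eq:lower}, the first term lies between $c\,\pdown e^{-s}$ and $e^{-(q-\lambda)\varsigma s+o(s)}$. The second is at most $e^{-(\lambda q-1)\varsigma s+o(s)}$, where $(\lambda q-1)\varsigma>1$. So, as $s\to+\infty$, $\Delta(s)$ is eventually positive and decays exponentially.

On the other hand, by \eqref{eq:rates}, $\Delta$ has exponential type and $|\Delta(s)|\le e^{o(|s|)}$ as $s\to-\infty$. For small $\e>0$, the function $e^{\e s}\Delta(s)$ thus decays exponentially at both ends of $\R$, so its Fourier transform is real-analytic. By the Paley--Wiener theorem, this transform also has compact support. Hence $\Delta\equiv0$, a contradiction. This proves the first assertion.

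If $\log n_k/(\alpha\log\Lambda)$ converges in $\R/\Z$, item (1) gives a limit theorem. Otherwise, item (1) gives two subsequential limits, which are dilations of $\cY_\lambda$ and $\cY_{\lambda'}$ with $\lambda/\lambda'\notin\Lambda^{\alpha\Z}$. If a limit theorem held along $(n_k)$, these laws would be of the same type, by the convergence of types theorem. Since $\psi$ is real, we would get $\lambda\psi=\lambda'\psi(\kappa\,\cdot)$ for some $\kappa>0$. Then $\kappa\in\Lambda^\Z$ and $\lambda/\lambda'=\kappa^\alpha\in\Lambda^{\alpha\Z}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
It is clear from \eqref{eq:ctheta} that $\Lambda^2$ is a period. For the converse, let $Z_i$ be independent copies of $Z$. Since $\varphi_S(\theta)=E_0[e^{-\theta^2Z/2}]$, formula \eqref{eq:psi} shows that $\Lambda^{-2N}\sum_{i\le t\Lambda^{\alpha N}}Z_i$ converges in distribution. Its limit $\widetilde Z_t$ has Laplace transform $e^{-t\psi(\sqrt{2s})/\mu_0}$. By \eqref{eq:ctheta}, the characteristic function of $\widetilde Z_t$ is $e^{-tc_\theta|\theta|^{\alpha/2}}$.

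If $c_{\lambda\theta}=c_\theta$ for all $\theta>0$, then $\lambda\widetilde Z_1$ and $\widetilde Z_{\lambda^{\alpha/2}}$ have the same law. Comparing Laplace transforms gives $\psi(\sqrt\lambda\,\cdot)=\lambda^{\alpha/2}\psi$. By Theorem \ref{th:exp}(2), $\lambda\in\Lambda^{2\Z}$.
\end{proof}

\section{\texorpdfstring{$S$}{S} can be in the domain of attraction of a stable law}\label{sec:stable}

To prove Theorem \ref{th:stable} we read \eqref{eq:riccati} backwards: we prescribe $u$ and solve for $\phi$. The difficulty is to obtain an admissible characteristic function. Write $q:=\Lambda^2$ and $\alpha_o:=\alpha/2$, so that $\rho=q^{-\alpha_o}$.

We use the following fact \cite[Thms.~6.2 and 5.2]{SSV}. Let $\Theta\ge0$ on $(0,\infty)$, with $\Theta(0+)=0$. Suppose that $\Theta$ extends holomorphically to $\C\setminus(-\infty,0]$, with $\Im\Theta(s)\le0$ for $\Im s<0$. Then $\Theta$ is a complete Bernstein function, and in particular the Laplace exponent of a subordinator.

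\begin{lemma}\label{lem:R}
There is a function $R:(0,\infty)\to(1,\infty)$, with $R(s)\sim s^{-\alpha_o}$ as $s\to0$ and $R(\infty)=1$, such that
\[
\Theta(s):=\frac1{R(s)-1}-\frac1{\rho^{-1}R(qs)-1}
\]
is a complete Bernstein function and $\Theta(s)\sim cs$ as $s\to0$.
\end{lemma}

\begin{proof}
In each of two cases we write $\Theta=\int dt/K_t$, where $K_t$ is holomorphic and nonzero on the slit plane and positive on $(0,\infty)$. It then suffices to check that $\arg K_t(s)\in[0,\pi]$ when $\Im s<0$.

\smallskip
\emph{Case $\alpha_o\ge1/2$.} Let $r:=\alpha_o/(1-\alpha_o)\ge1$, $z:=s^{\alpha_o-1}$ and $R:=(1+z)^r$. Then $\rho^{-1}R(qs)=(q^{1-\alpha_o}+z)^r$, so
\[
\Theta=\int_1^{q^{1-\alpha_o}}\frac{dt}{K_t},\qquad K_t:=\frac{(w^r-1)^2}{r\,w^{r-1}},\qquad w:=t+z .
\]
As $s\to0$, $\Theta\sim cz^{-r-1}=cs$.

Let $\Im s<0$ and $\omega:=\arg(w-1)$. Then $0<\arg w<\omega\le\arg z<\pi/(r+1)$. The number $w^r$ lies in the upper half-plane, so $\arg(w^r-1)\ge r\arg w$. The formula
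\[
w^r-1=r(w-1)\int_0^1\big(1+x(w-1)\big)^{r-1}dx
\]
shows that $\arg(w^r-1)\le\omega+(r-1)\arg w$. Hence
\[
0<(r+1)\arg w\le\arg K_t\le2\omega+(r-1)\arg w<\pi .
\]

\smallskip
\emph{Case $\alpha_o<1/2$.} Let $r:=1/\alpha_o-2>0$ and $x:=s^{-\alpha_o}$. For a small $\e\in(0,1/r)$ and $t\in[\rho,1]$, put
\[
y:=\e tx,\qquad R_t:=x+t^{-1}(1+y)^{-r},\qquad R:=R_1 .
\]
For $s>0$ we have $R_t\ge x+t^{-1}(1-ry)>1$, and $\rho^{-1}R(qs)=R_\rho(s)$. Differentiating $1/(R_t-1)$ in $t$, we get
\[
\Theta=\int_\rho^1\frac{dt}{K_t},\qquad K_t:=t^2(R_t-1)^2\,\frac{(1+y)^{r+1}}{1+(r+1)y}.
\]
As $s\to0$, $\Theta\sim cx^{-r-2}=cs$.

Let $\Im s<0$, so that $\omega:=\arg x=\arg y\in(0,\pi/(r+2))$. The function $\lambda\mapsto\arg(1+\lambda y)$ is increasing and concave on $[0,\infty)$. So the argument of the last fraction in $K_t$ lies in $[0,r\arg(1+y)]$. Moreover,
\[
\omega-\arg(1+y)\ge\sin\Big(\arg\frac y{1+y}\Big)=\frac{\sin\omega}{|1+y|}.
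\]
On $\{\Re y\ge0\}$ the derivative of $(1+y)^{-r}$ is bounded by $r$. Hence $\Im(R_t-1)\ge(1-r\e)\Im x>0$, and $\arg K_t>0$. We can also write
\[
R_t-1=(t^{-1}-1)+x\big(1-\e I(y)\big),\qquad I(y):=\frac{1-(1+y)^{-r}}{y},
\]
where $|I(y)|\le C/|1+y|$ and $C$ depends only on $r$. So $\arg(R_t-1)\le\omega+C\e/|1+y|$. Altogether,
\[
\arg K_t\le(r+2)\,\omega+\frac{C\e-r\sin\omega}{|1+y|}.
\]
If $(r+2)\omega\ge\pi/2$, the last term is negative for small $\e$. Otherwise the right-hand side is at most $\pi/2+C\e$. In both cases $\arg K_t<\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Let $\eta$ be the value of a subordinator with exponent $(\pdown-\pup)\Theta$ at an independent exponential time of mean $1$. Since $\Theta(s)\sim cs$ at $0$ and $\Theta(\infty)=\infty$, the variable $\eta$ has finite mean and is a.s.\ positive. Let $\xi$ be $\sqrt{2\eta}$ times an independent standard Gaussian vector. Then $\xi$ is admissible, and
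\[
1/\phi(\theta)=1+(\pdown-\pup)\,\Theta(|\theta|^2).
\]
For $\alpha=1$ we have $R(s)=1+s^{-1/2}$, which gives \eqref{eq:example}.

Set $f:=(R-1)/(R-\rho)$, which takes values in $(0,1)$. Then
\[
\frac{\pdown}{f(s)}=\pdown+\frac{\pdown-\pup}{R(s)-1},\qquad\pup f(qs)=\pup-\frac{\pdown-\pup}{\rho^{-1}R(qs)-1}.
\]
Adding these identities, we see that $\tilde u(\theta):=f(q|\theta|^2)$ satisfies, for $\theta\ne0$,
\[
\frac1{\phi(\Lambda\theta)}=\pstay+\frac{\pdown}{\tilde u(\theta)}+\pup\tilde u(\Lambda\theta).
\]
By \eqref{eq:riccati}, so does $u$. Both functions take values in $(0,1]$, so subtracting the two equations gives $|u-\tilde u|(\theta)\le\rho\,|u-\tilde u|(\Lambda\theta)$. Iterating, we get $u=\tilde u$.

It follows that $1-u(\theta)\sim(\rho^{-1}-1)|\theta|^\alpha$ as $\theta\to0$. By \eqref{eq:phiS} and \eqref{eq:psi},
\[
\psi(\theta)=\mu_0\,\pupup\,(\rho^{-1}-1)\,|\theta|^\alpha .
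\]
So $\cY$ is isotropic and $\alpha$-stable, and all the limits in Theorem \ref{th:exp}(1) have the law of $\cY$. Every sequence $n_k\to\infty$ has a subsequence to which that statement applies. Hence the whole sequence converges.
\end{proof}

\end{document}
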